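# The distance of the Erdős–Rogers exponent from one half

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_{\ell,s}(n)$ be the largest order of a $K_\ell$-free induced subgraph guaranteed in every $n$-vertex $K_s$-free graph. We prove that
$$f_{\ell,s}(n)=n^{\frac12-\Theta\left(\frac{s-\ell-1}{s}\right)+o(1)}$$
for all $3\le \ell<s$, with absolute implied constants. For $s\le 3\ell/2$, all previous constructions had exponent $\frac12-O(1/\ell)$. We give a new construction and also improve Sudakov's lower bound. When $2\le s-\ell=o(\ell)$, the two bounds determine the distance of the exponent from $1/2$ up to a factor $3/2+o(1)$.

## 1. Introduction

The function $f_{\ell,s}$ was introduced by Erdős and Rogers [7]. We write $k=s-\ell$. In bounds of the form $n^{\alpha+o(1)}$, the clique sizes are fixed and $n\to\infty$. Asymptotic statements in $\ell$ and $k$ refer to the exponent $\alpha$.

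### Previous results

- For $k=1$ the exponent is $1/2$, by Wolfovitz [17] and Dudek, Retter and Rödl [6]. Morris, Sahasrabudhe and Verstraëte [14] sharpened this to $\Theta(\sqrt{n\log n})$.
- For $k=2$, Janzer and Sudakov [11] proved $f_{\ell,s}(n)\le n^{(2\ell-3)/(4\ell-5)+o(1)}$.
- For $3\le k\le\ell/2$, the best upper bound is due to Gowers and O. Janzer [9]. Their exponent always exceeds $\frac12-\frac1{4\ell-6}$. For fixed $k$ it is $\frac12-(1+o(1))\frac{k-1}{4k\ell}$.
- Bradač, Janzer and Sarkar [4], building on Bradač [3], proved $f_{\ell,s}(n)\le n^{\ell/(2s-\ell)+o(1)}$. This exponent is asymptotically correct for fixed $\ell$ and large $s$. It is below $1/2$ only when $s>3\ell/2$.
- The best lower bounds come from a recursion of Sudakov [15, 16], slightly refined in [4, Appendix A]. The exponent is $\frac12-(1+o(1))\frac{k}{4\ell}$ for $1\ll k\ll\ell$. It tends to $1/(1+e^{\lambda-1})$ when $\ell\to\infty$ and $s/\ell\to\lambda\in[1,2]$.

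Thus, for $s\le3\ell/2$, the distance of the exponent from $1/2$ was only known to lie between order $1/\ell$ and order $k/\ell$. For example, it was unknown whether the exponent of $f_{\ell,\lfloor 1.5\ell\rfloor}$ tends to $1/2$.

### New results

Define
$$\alpha_\ell(\mu)=\frac{2\ell-1-\mu}{4\ell-3-\mu}=\frac12-\frac{\mu-1}{2(4\ell-3-\mu)}.$$
On this scale, all earlier constructions with $s\le 3\ell/2$ have $\mu<3$.

**Theorem 1.** *If $2\le k\le(\ell-1)/\sqrt3$, then*
$$f_{\ell,\ell+k}(n)\le n^{\alpha_\ell(\mu)+o(1)},\qquad\text{where }\ \mu=\frac{2k(\ell-1)}{2(\ell-1)+3k}.$$

**Theorem 2.** *If $\ell\ge3$ and $1\le k\le\ell$, then $f_{\ell,\ell+k}(n)\ge n^{\alpha_\ell((3k-1)/2)-o(1)}$.*

**Corollary 3.** *There are absolute constants $c,C>0$ such that, for all $3\le\ell<s$,*
$$n^{\frac12-C\frac{s-\ell-1}{s}-o(1)}\le f_{\ell,s}(n)\le n^{\frac12-c\frac{s-\ell-1}{s}+o(1)}.$$

For $2\le k=o(\ell)$, the theorems place the distance from $1/2$ between
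$$(1-o(1))\frac{k-1}{8\ell}\qquad\text{and}\qquad(1+o(1))\frac{3(k-1)}{16\ell}.$$
If $\ell\to\infty$ and $s/\ell\to\lambda\in(1,1+1/\sqrt3)$, they place the exponent asymptotically between $\frac{7-3\lambda}{11-3\lambda}$ and $\frac{2\lambda}{5\lambda-1}<\frac12$.

| $\lambda$ | Previous interval | New interval |
|---|---|---|
| $1.1$ | $[0.475,\ 0.5]$ | $[0.480,\ 0.489]$ |
| $1.25$ | $[0.437,\ 0.5]$ | $[0.448,\ 0.477]$ |
| $1.5$ | $[0.377,\ 0.5]$ | $[0.384,\ 0.462]$ |

In Section 6 we also settle a new infinite family of cases of Erdős's question on $f_{\ell+1,s}/f_{\ell,s}$. We do not determine the exact exponent for any new pair $(\ell,s)$. In particular, the case $(3,5)$ remains open.

### The method

The graphs in [6, 9, 11, 17] are built from blow-ups of $K_\ell$, with each edge in one blow-up. In our construction an edge may lie in polynomially many.

We superimpose many random blow-ups of one base graph, an idea used in [2, 5, 10, 14]. The base graph comes from a random alternating form on a box of integer vectors. It has many copies of $K_\ell$, because linear combinations of pairwise orthogonal vectors remain orthogonal.

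Unwanted linear dependencies would also create many copies of $K_s$, and two devices exclude them. First, we prescribe a Euclidean Gram matrix, following Gowers and B. Janzer [8]. Second, each vertex carries a linear map that certifies linear independence. This adapts the dimension argument of Bradač [3] and Alon and Krivelevich [1]. We use it over a field of size $n^{o(1)}$, so it costs only a factor $n^{o(1)}$ in density.

## 2. A criterion, and the deduction of Theorem 1

Fix $3\le\ell<s$ and a real number $\mu$ with $1<\mu\le\ell-1$. Put
$$r=\lceil\mu\rceil,\qquad \phi(a)=\sum_{i=0}^{a-1}\min\{i,\mu\},\qquad H=\frac{\phi(\ell)}{\ell-1}.$$
Then $\phi(a)=\binom a2$ for $a\le r$, and $\phi(a)=\binom r2+(a-r)\mu$ for $a\ge r$. Also $1\le H\le\mu$, and convexity gives
$$\phi(a)\le(a-1)H\qquad(1\le a\le\ell).\tag{1}$$
The *weight* of a partition of $E(K_s)$ into cliques of orders $a_1,a_2,\dots$ is $\sum_i\phi(a_i)$.

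**Theorem 4.** *Suppose every partition of $E(K_s)$ into cliques of order at most $\ell$ has weight at least $(s-1)(H+\mu)$. Then $f_{\ell,s}(n)\le n^{H/(H+\mu)+o(1)}$.*

We prove this in Sections 3 and 4.

**Proof of Theorem 1.** Write $L=\ell-1$, so $\mu=2kL/(2L+3k)$ and $1<\mu<k$. For $a\ge r$ we have $\phi(a)=(a-1)\mu-\psi$, where $\psi=(r-1)(\mu-r/2)$. Moreover,
$$\frac{\mu(\mu-1)}2\le\psi\le\frac{k-1}{2k}\,\mu^2.\tag{2}$$
The first inequality is equivalent to $(r-\mu)(\mu-r+1)\ge0$. The second follows from $\mu-r/2\le\mu^2/(2r)$ and $r\le k$.

Put $\tilde\phi(j)=\phi(j+1)-j=\sum_{i=0}^{j-1}\min\{i,\mu-1\}$. Both $\phi(j)/\binom j2$ and $\tilde\phi(j)/\binom j2$ are nonincreasing for $j\ge2$. Consider a partition whose largest clique $Q$ has order $a\le\ell$.

*Case 1: $a\le k$.* By (2), the weight is at least
$$\binom s2\frac{\phi(k)}{\binom k2}\ge(s-1)\mu\cdot\frac sk\Big(1-\frac\mu{2k}\Big)\ge(s-1)\mu\cdot\frac{(L+k)(L+3k)}{k(2L+3k)}.$$
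The last fraction is at least $2$ because $L^2\ge3k^2$. This suffices, since $H\le\mu$.

*Case 2: $a\ge k+1$.* Let $b=s-a\ge k$. Every other clique has $e\in\{0,1\}$ vertices in $Q$ and some number $j\le b$ outside $Q$. Its weight is at least $ej+\tilde\phi(j)$. Summing over these cliques gives $\sum ej=ab$ and $\sum\binom j2=\binom b2$, so $\sum\tilde\phi(j)\ge\tilde\phi(b)$. The total weight is therefore at least
$$\phi(a)+ab+\tilde\phi(b)=(s-1)\mu-2\psi+(a-1)b.$$
The numbers $a-1$ and $b$ are both at least $k$ and sum to $L+k$, so $(a-1)b\ge kL$. This suffices, because $H=\mu-\psi/L$ and $\psi\le k\mu/2$ give
$$(s-1)H+2\psi\le(L+k)\mu+\psi\le(L+3k/2)\mu=kL.$$

So Theorem 4 applies. By (2), $H/\mu\le1-(\mu-1)/(2L)$, and hence $H/(H+\mu)\le\alpha_\ell(\mu)$. ∎

## 3. One layer

Fix a small $\varepsilon>0$, and let $q$ be a prime tending to infinity. Set
$$D=\lceil\sqrt{\log q}\,\rceil,\qquad M=q^\mu,\qquad m=\lceil M^{1/D}\rceil,\qquad X=\{1,\dots,\ell^rm\}^D.$$
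Write $A\lesssim A'$ if $A\le e^{O(D)}A'$. Constants may depend on $\ell,s,\mu,\varepsilon$. Thus $m\lesssim1$ and $M\le m^D\le|X|\lesssim M$.

Choose a prime $p>(2s)!\,(\ell^rm)^{2s}$ with $p\lesssim1$. For large $q$ we have $p<q$. We use two facts.

**(F1)** Any $2s$ or fewer vectors of $X$ have the same rank over $\mathbb R$, $\mathbb F_p$ and $\mathbb F_q$, since all their minors have absolute value less than $p$. Also, reduction modulo $p$ is injective on $X$.

**(F2)** A real subspace of dimension $j\le2s$ contains at most $(\ell^rm)^j\lesssim1$ points of $X$, since it projects injectively onto some $j$ coordinates.

### 3.1 Choosing two forms

By (F2), at least half of the tuples $y=(y_1,\dots,y_r)$ of vectors in $[m]^D$ are linearly independent. They have at most $(Dm^2)^{r^2}\lesssim1$ different Euclidean Gram matrices. Fix a family $\mathcal Y$ of $\gtrsim M^r$ independent tuples with a common Gram matrix.

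For $y\in\mathcal Y$ and $a\in[\ell]$, put
$$y(a)=\sum_{i=1}^ra^{i-1}y_i\in X.$$
Any $r$ of these $\ell$ vectors form a basis of the span $\langle y\rangle$. The $\ell\times\ell$ matrix $g_{ab}=y(a)\cdot y(b)$ does not depend on $y$. It has rank $r$, and its principal submatrices of order at most $r$ are nonsingular.

Let $N_j=M^jq^{-\binom j2}$. Since $r-1<\mu$, we have $N_0\le N_1\le\dots\le N_r$.

**Lemma 5.** *There are an alternating bilinear form $\omega$ on $\mathbb F_q^D$ and a nonempty family $\mathcal Z\subseteq\mathcal Y$ with the following properties.*

*(a) For every graph $F$ on $[j]$ with $j\le s$, there are $\lesssim M^jq^{-e(F)}$ linearly independent tuples $(x_1,\dots,x_j)\in X^j$ such that $\omega(x_u,x_v)=0$ for all $uv\in E(F)$.*

*(b) The form $\omega$ vanishes on $\langle y\rangle$ for every $y\in\mathcal Z$.*

*(c) If $A\subseteq[\ell]$, $|A|\le r$, and $y$ is uniform in $\mathcal Z$, then $(y(a))_{a\in A}$ takes each value with probability $\lesssim1/N_{|A|}$.*

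**Proof.** Choose $\omega$ uniformly at random. Its values on the pairs from a linearly independent set are independent and uniform. Call $y$ *isotropic* if $\omega$ vanishes on $\langle y\rangle$. This has probability $q^{-\binom r2}$.

Fix $y\in\mathcal Y$ and condition on its being isotropic. Let $n_A(y)$ count the isotropic $y'\in\mathcal Y$ with $y'(a)=y(a)$ for all $a\in A$. For such $y'$, the dimension $i$ of $\langle y\rangle\cap\langle y'\rangle$ is at least $|A|$.

There are $\lesssim M^{r-i}$ tuples $y'$ with a given $i$. Indeed, $r-i$ of their vectors extend $y$ to a basis of $\langle y\rangle+\langle y'\rangle$, and (F2) applies to the others. By (F1), each such tuple is isotropic with conditional probability $q^{\binom i2-\binom r2}$. The conditional expectation of $n_A(y)$ is therefore
$$\lesssim\sum_{i=|A|}^rN_r/N_i\lesssim N_r/N_{|A|}.$$
By Markov's inequality there is $K\lesssim1$ such that, with conditional probability at least $1/2$, we have $n_A(y)\le KN_r/N_{|A|}$ for all $A$ with $|A|\le r$. Let $\mathcal Z$ consist of the isotropic $y$ with this property.

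Then $\mathbb E|\mathcal Z|\gtrsim N_r$. Taking $A=\emptyset$ shows that $|\mathcal Z|\le KN_r$ always. So with probability $\gtrsim1$ we have $|\mathcal Z|\gtrsim N_r$, which gives (b) and (c).

The count in (a) has expectation at most $|X|^jq^{-e(F)}$. With a large enough implied constant, Markov's inequality makes the failure probability of (a) smaller than the probability just obtained. ∎

Fix such $\omega$ and $\mathcal Z$.

### 3.2 States

A *state* is a triple $(a,x,\beta)$ in
$$\Sigma=[\ell]\times X\times\operatorname{Hom}(\mathbb F_p^D,\mathbb F_p^\ell).$$
We call $a$ its *label*. The state is *valid* if $x\cdot x=g_{aa}$ and $\beta(x)=0$. Let $\Sigma_0$ be the set of valid states, and let $e_1,\dots,e_\ell$ be the standard basis of $\mathbb F_p^\ell$. A pair of states $(a,x,\beta)$, $(a',x',\beta')$ is

- *active* if $a\ne a'$, $\ x\cdot x'=g_{aa'}$, $\ \omega(x,x')=0$ and $\beta(x')=\beta'(x)=0$;
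- *neutral* if $\beta(x')=e_{a'}$ and $\beta'(x)=e_a$.

No pair is both active and neutral. A valid state is not neutral with itself.

The next lemma gives a well-spread distribution on active cliques.

**Lemma 6.** *We have $|\Sigma_0|\gtrsim|\Sigma|$. There is a symmetric function $W:\Sigma_0^\ell\to[0,\infty)$, supported on pairwise active tuples, with the following properties under the uniform measure. Its mean is $1$, and for $1\le j\le\ell$ its conditional expectation given any $j$ coordinates is everywhere $\lesssim q^{(j-1)H}$.*

**Proof.** Choose $y\in\mathcal Z$ uniformly. Choose $\beta_1,\dots,\beta_\ell$ independently and uniformly among the maps vanishing on $\langle y\rangle$. List the states $(a,y(a),\beta_a)$, $a\in[\ell]$, in a uniformly random order. They are valid and pairwise active.

By Lemma 5(c), any $j$ entries of this list take prescribed values with probability
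$$\lesssim N_{\min\{j,r\}}^{-1}\,p^{-j\ell(D-r)}\lesssim q^{\phi(j)}|\Sigma|^{-j}.$$
The case $j=1$ gives $|\Sigma_0|\gtrsim|\Sigma|$. Let $W$ be the density of the list with respect to the uniform measure on $\Sigma_0^\ell$. Its conditional expectations are the marginal densities, so (1) gives the claim. ∎

We now show that active cliques are the only source of linear dependencies.

**Lemma 7.** *Let $(a_u,x_u,\beta_u)$, $u\in[j]$, be valid states with $j\le s$, and suppose each pair is active or neutral. Then either $x_1,\dots,x_j$ are linearly independent, or all pairs are active.*

**Proof.** Call $u$ *universal* if it is active with every other index. We claim that in any relation $\sum c_ux_u=0$ over $\mathbb F_p$, every $u$ with $c_u\ne0$ is universal.

Apply $\beta_v$ to the relation and read coordinate $a$. For every $v$ and $a$, this gives
$$\sum_{u:\ a_u=a,\ uv\text{ neutral}}c_u=0.\tag{3}$$
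Let $U$ be the set of indices with label $a$. Its members are pairwise neutral. If $|U|\ge2$, then (3) gives $\sum_{u\in U\setminus\{v\}}c_u=0$ for each $v\in U$. Summing over $v$ and using $p>s$ gives $\sum_{u\in U}c_u=0$, so every $c_v$ with $v\in U$ vanishes. If $U=\{u\}$ and $u$ is neutral with some $v$, then (3) gives $c_u=0$. This proves the claim.

Suppose there is a nontrivial relation, with support $T$. The states in $T$ are pairwise active, so their vectors have a principal submatrix of $g$ as Gram matrix. By (F1) this submatrix is singular, so $|T|>r$.

Take any $v\notin T$ and any $r$ members of $T$. These $r+1$ states are pairwise active, so their Gram matrix is singular. Their vectors therefore satisfy a relation over $\mathbb F_p$. It involves $x_v$, because the other $r$ vectors are independent. Thus $v$ is universal too. ∎

**Corollary 8.** *Let $F$ be a graph on $j\le s$ vertices, and give its vertices independent uniform valid states. Let $P_F$ be the probability that all edges are active and all non-edges are neutral. If $F$ is not complete, then $P_F\lesssim q^{-e(F)}$. If $F$ is complete, then $P_F\lesssim q^{-\phi(j)}$, and $P_F=0$ when $j>\ell$.*

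**Proof.** Since $|\Sigma_0|\gtrsim|\Sigma|$, the vector of a uniform valid state takes each value with probability $\lesssim1/M$.

If $F$ is not complete, apply Lemma 7 and Lemma 5(a). If $F$ is complete, the labels are distinct, so $j\le\ell$. The Gram matrix shows that the first $\min\{j,r\}$ vectors are independent and span the rest. By Lemma 5(a) and (F2), we get $P_F\lesssim N_{\min\{j,r\}}M^{-j}=q^{-\phi(j)}$. ∎

Finally, neutral pairs are common under every distribution that is not too concentrated.

**Lemma 9.** *Let $J$ be a set of bounded size. Let $\pi$ be a distribution on $\Sigma^J$ whose density with respect to the uniform measure is at most $\Lambda=Mq^{-\varepsilon/2}$. Then, with probability $\gtrsim1$, two independent samples from $\pi$ are neutral in every coordinate.*

**Proof.** Write a sample as $(a_j,x_j,\beta_j)_{j\in J}$, and let $\pi_j$ be the law of $x_j$. Outcomes with $\pi_j(x_j)\le|X|^{-2}$ for some $j$ have total probability $o(1)$. By dyadic pigeonholing there are numbers $\gamma_j$ and an event $E$ with $\pi(E)\gtrsim1$ on which, for every $j$, the label $a_j$ is constant and $\gamma_j/2<\pi_j(x_j)\le\gamma_j$.

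Condition both samples on $E$, and mark the second with primes. Each now has density $\lesssim\Lambda$. We bound the nontrivial Fourier coefficients of
$$R=\big(\beta'_j(x_j),\ \beta_j(x'_j)\big)_{j\in J}\in\mathbb F_p^{2\ell|J|}.$$
Let $\chi$ be a nontrivial additive character of $\mathbb F_p$. For independent random vectors $U,V\in\mathbb F_p^N$, Cauchy–Schwarz and Parseval give the standard bound
$$|\mathbb E\chi(U\cdot V)|^2\le p^N\max_u\mathbb P(U=u)\,\max_v\mathbb P(V=v).\tag{4}$$

A nonzero linear functional of $R$ has the form $\sum_j\big(\sigma_j\beta'_j(x_j)+\tau_j\beta_j(x_j')\big)$, where $\sigma_j,\tau_j$ are functionals on $\mathbb F_p^\ell$. Let $J_1=\{j:\sigma_j\ne0\}$, $J_2=\{j:\tau_j\ne0\}$ and $t=|J_1|+|J_2|\ge1$. The functional equals $U\cdot V$ for the independent vectors
$$U=\big((x_j)_{j\in J_1},(\tau_j\beta_j)_{j\in J_2}\big),\qquad V=\big((\sigma_j\beta'_j)_{j\in J_1},(x'_j)_{j\in J_2}\big)$$
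in $\mathbb F_p^{tD}$. Their point probabilities are $\lesssim\Lambda M^{-|J_1|}p^{-D|J_2|}$ and $\lesssim\Lambda p^{-D|J_1|}M^{-|J_2|}$ respectively. If $t\ge2$, the right side of (4) is therefore $\lesssim\Lambda^2M^{-t}\le q^{-\varepsilon}$.

If $t=1$, by symmetry take $U=x_j$ and $V=\sigma_j\beta'_j$. The point probabilities of $U$ are $\lesssim\gamma_j$. On $E$, the vector $x'_j$ has at most $2/\gamma_j$ possible values, so the point probabilities of $V$ are $\lesssim\Lambda(\gamma_jM)^{-1}p^{-D}$. The right side of (4) is then $\lesssim\Lambda/M=q^{-\varepsilon/2}$.

By Fourier inversion, $R$ takes every value with probability at least $p^{-2\ell|J|}-q^{-\varepsilon/4+o(1)}\gtrsim1$. Apply this to the value $(e_{a_j},e_{a_j})_{j\in J}$ and multiply by $\pi(E)^2$. ∎

## 4. Superimposing layers: proof of Theorem 4

Set
$$\Delta=\lceil e^{D^{3/2}}\rceil,\qquad B=\lceil q^\varepsilon\rceil,\qquad n=\lceil q^{H+\mu-\varepsilon}\rceil.$$
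Then $\Delta=q^{o(1)}$, but $\Delta$ grows faster than any quantity that is $\lesssim1$.

Give each vertex $v\in[n]$ an independent uniform element of
$$\Omega=([B]\times\Sigma_0)^\Delta.$$
So in each *layer* $i\in[\Delta]$, the vertex has a *cell* in $[B]$ and a valid state. A pair of vertices, or of elements of $\Omega$, is

- *$i$-active* if in layer $i$ their cells agree and their states are active;
- *$i$-quiet* if in layer $i$ their cells differ or their states are neutral;
- *quiet* if it is $i$-quiet for every $i$.

**The graph $G$.** Join two vertices by an edge of colour $i$ if they are $i$-active and are $j$-quiet for every $j\ne i$.

Below, "with high probability" means with probability $1-o(1)$ as $q\to\infty$.

### 4.1 There are few copies of $K_s$

**Lemma 10.** *With high probability, $G$ has at most $n/2$ copies of $K_s$.*

**Proof.** Fix $s$ vertices and one of the $\Delta^{\binom s2}=q^{o(1)}$ colourings of their pairs. Suppose they form a clique with this colouring.

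Let $F$ be a nontrivial connected component of colour $i$. All its vertices have the same cell in layer $i$. Its non-edges have other colours, so they are $i$-quiet. Hence, in layer $i$, the edges of $F$ are active and its non-edges are neutral.

For distinct pairs $(i,F)$, these last events depend on disjoint sets of states, so they are independent. By Corollary 8, we may assume that each complete component has order at most $\ell$. Partition $E(K_s)$ into the complete components and the single edges of the other components. Since $\phi(2)=1$, Corollary 8 and the hypothesis of Theorem 4 show that the coloured clique has probability $\lesssim q^{-(s-1)(H+\mu)}$.

The expected number of copies of $K_s$ is thus at most $nq^{-(s-1)\varepsilon+o(1)}=o(n)$. Apply Markov's inequality. ∎

### 4.2 Large sets contain many quiet cliques

Put $\eta=q^{\varepsilon-\mu}$ and $\theta=\Delta^{-8\mu/\varepsilon-1}=q^{-o(1)}$.

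**Lemma 11.** *Every $A\subseteq\Omega$ with $|A|\ge\eta|\Omega|$ contains at least $\theta|A|^2$ ordered quiet pairs.*

**Proof.** Choose a largest $J\subseteq[\Delta]$ for which some prescription of the cells in the layers $J$ defines a subset $A'\subseteq A$ with $|A'|\ge\Delta^{-2|J|}|A|$. Then $B^{-|J|}\ge\Delta^{-2|J|}\eta$, so $|J|\le2\mu/\varepsilon$.

By maximality, in a layer outside $J$ no cell contains a $\Delta^{-2}$ fraction of $A'$. So two independent uniform elements of $A'$ share a cell in some layer outside $J$ with probability at most $1/\Delta$.

The states in the layers $J$ of a uniform element of $A'$ have a law on $\Sigma^J$ of density at most
$$\Delta^{2|J|}\eta^{-1}(|\Sigma|/|\Sigma_0|)^{|J|}\le Mq^{-\varepsilon/2}.$$
By Lemma 9, the fraction of pairs of $A'$ that are quiet is at least $e^{-O(D)}-1/\Delta\ge1/\Delta$. Finally, $|A'|^2/\Delta\ge\theta|A|^2$. ∎

We transfer this to the sampled vertices by counting sets with no quiet pair. The passage from such a count to local density follows [4, Section 4].

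**Lemma 12.** *With high probability, every $U\subseteq[n]$ with $|U|\ge q^{H+2\varepsilon}$ contains at least $q^{-o(1)}|U|^\ell$ pairwise quiet $\ell$-sets, where the $o(1)$ does not depend on $U$.*

**Proof.** We use the Kleitman–Winston algorithm [12]. Let $P\subseteq\Omega$ contain no quiet pair, and start with $A=\Omega$. While $|A|\ge\eta|\Omega|$, remove an element with the most quiet partners in $A$, breaking ties by a fixed order. If that element belongs to $P$, record it and remove its partners too.

By Lemma 11, each recorded element shrinks $A$ by a factor of at most $1-\theta$. So at most $f=\lceil\theta^{-1}\log(1/\eta)\rceil+1$ elements are recorded. The recorded set $T\subseteq P$ determines the final $A$. Moreover, $P\subseteq T\cup A$ and $|T\cup A|\le2\eta|\Omega|$.

Let $t=f\lceil\log^2q\rceil=q^{o(1)}$. Summing over the positions of the recorded elements, the probability that $t$ independent uniform elements of $\Omega$ contain no quiet pair is at most
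$$(t+1)^f(2\eta)^{t-f}\le(3\eta)^t.$$
So with high probability, at most $(4\eta n)^t\le(8q^H)^t$ ordered $t$-tuples of distinct vertices contain no quiet pair. Assume this holds, and put $\rho=1/(32t)$.

Every $U$ with $|U|\ge q^{H+\varepsilon}$ then contains at least $\rho|U|^2$ unordered quiet pairs. Otherwise, at least half its vertices have at most $|U|/(8t)$ quiet partners in $U$. Choosing greedily among them gives at least $(|U|/4)^t>(8q^H)^t$ tuples with no quiet pair, a contradiction.

In each such $U$, at least $\rho|U|$ vertices therefore have at least $\rho|U|$ quiet partners in $U$. By induction on $j$, every $U$ with $|U|\ge\rho^{-j}q^{H+\varepsilon}$ contains at least $\rho^{j^2}|U|^j$ ordered pairwise quiet $j$-tuples. Take $j=\ell$. ∎

### 4.3 Large sets contain $K_\ell$

Set
$$\delta=q^{-(\ell+1)\varepsilon},\qquad h=\lceil q^H/\delta\rceil,\qquad d=\lceil\delta h^{\ell-1}\rceil.$$

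**Lemma 13.** *Fix $c>0$. Let $\mathcal H$ be an $\ell$-uniform hypergraph on $h$ vertices with at least $chd$ edges and maximum degree at most $d$. Give its vertices independent uniform valid states. The probability that no edge has pairwise active states is at most $\exp(-he^{-O(D)})$.*

**Proof.** For $T\in\mathcal H$, let $W_T$ be the function of Lemma 6 evaluated on the states of $T$. Put
$$Z=\sum_TW_T,\qquad Z_v=\sum_{T\ni v}W_T,\qquad Q=\sum_vZ_v^2.$$
Then $\mathbb EZ\ge chd$.

If $|T\cap T'|=j\ge1$, conditioning on the shared states gives $\mathbb E[W_TW_{T'}]\lesssim q^{(j-1)H}$. Given $T$, there are at most $\ell d$ choices of $T'$ with $j=1$. For $j\ge2$ there are $O(h^{\ell-j})$ choices, and
$$h^{\ell-j}q^{(j-1)H}\le\delta^{j-1}h^{\ell-1}\le d.$$
Since $\mathcal H$ has at most $hd$ edges, we obtain $\mathbb EQ\lesssim hd^2$.

Let $\nu$ be the maximum number of disjoint edges with pairwise active states. Some set of $\ell\nu$ vertices meets all such edges, so $Z^2\le\ell\nu Q$ by Cauchy–Schwarz. A second application gives $(\mathbb EZ)^2\le\ell\,\mathbb E\nu\,\mathbb EQ$. Thus $\mathbb E\nu\gtrsim h$.

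Changing one state changes $\nu$ by at most one. The bounded differences inequality [13] gives $\mathbb P(\nu=0)\le\exp(-2(\mathbb E\nu)^2/h)$. ∎

To apply this lemma independently in many layers, we split the layers into two classes. A similar splitting of colours appears in [9].

**Lemma 14.** *With high probability, every set of $h$ vertices of $G$ contains a $K_\ell$.*

**Proof.** Let $C=\lceil10\mu/\varepsilon\rceil$. Since $n^2(\Delta/B)^C=o(1)$, with high probability any two vertices share a cell in at most $C$ layers. Let $\mathcal G$ be the event that this and the conclusion of Lemma 12 both hold.

For $i\in I\subseteq[\Delta]$, call an $\ell$-set an *$(i,I)$-candidate* if

1. its vertices share a cell in layer $i$;
2. they have distinct cells in each layer of $I\setminus\{i\}$;
3. all its pairs are $j$-quiet for every $j\notin I$.

If a candidate has pairwise active states in layer $i$, it is a clique of $G$.

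Put $c=2^{-C\ell^2}/(4\ell)$. For an $h$-set $S$, call $(S,I)$ *rich* if, for at least $c\Delta$ indices $i\in I$, there is a family of at least $chd$ $(i,I)$-candidates inside $S$ with maximum degree at most $d$.

*Claim. On $\mathcal G$, every $h$-set $S$ belongs to a rich pair $(S,I)$.*

Fix a layer $i$. Any subset of $S$ of size at least $h/2$ has at least $h/(2B)\ge q^{H+2\varepsilon}$ vertices in one cell. By Lemma 12, it contains at least $\delta h^\ell$ pairwise quiet $\ell$-sets lying in that cell.

Let $\mathcal H_i$ be a maximal family, subject to maximum degree at most $d$, of pairwise quiet $\ell$-subsets of $S$ that each lie in one cell of layer $i$. If at least half of $S$ has degree $d$, then $|\mathcal H_i|\ge hd/(2\ell)$. Otherwise, by maximality, $\mathcal H_i$ contains every eligible set among the vertices of degree less than $d$. Then $|\mathcal H_i|\ge\delta h^\ell\ge hd/(2\ell)$ again.

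Choose $I\subseteq[\Delta]$ uniformly at random. Let $\mathcal H_i'$ consist of the $(i,I)$-candidates in $\mathcal H_i$, and let it be empty if $i\notin I$. For $T\in\mathcal H_i$, there are at most $C\binom\ell2$ layers in which two vertices of $T$ share a cell. So $T\in\mathcal H'_i$ with probability at least $2^{-C\ell^2}$. Some $I$ therefore satisfies $\sum_i|\mathcal H_i'|\ge2c\Delta hd$. Each term is at most $hd$, so at least $c\Delta$ terms are at least $chd$. This proves the claim.

Now return to the unconditioned probability space, and fix any $S$ and $I$. Expose all cells, and all states in layers outside $I$. This determines the candidates, and hence whether $(S,I)$ is rich. If it is, fix witnessing families.

The states in the layers of $I$ are still independent and uniform. By Lemma 13,
$$\mathbb P\big((S,I)\text{ is rich and }G[S]\text{ is }K_\ell\text{-free}\big)\le\exp\big(-c\Delta he^{-O(D)}\big).$$
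There are at most $n^h2^\Delta$ pairs $(S,I)$. We have $\Delta e^{-O(D)}/\log n\to\infty$ and $he^{-O(D)}\to\infty$, so the union bound tends to zero. Together with the claim, this proves the lemma. ∎

**Proof of Theorem 4.** Take an outcome satisfying Lemmas 10 and 14, and delete one vertex from each $K_s$. The resulting graph is $K_s$-free, has at least $n/2$ vertices, and has no $K_\ell$-free set of size $h$. By Bertrand's postulate and the monotonicity of $f_{\ell,s}$,
$$f_{\ell,s}(N)\le N^{\frac{H+(\ell+1)\varepsilon}{H+\mu-\varepsilon}+o(1)}.$$
Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 5. The lower bound

Sudakov [16] applies dependent random choice to edges, and [4, Appendix A] applies it also to triangles. We apply it to cliques of every order up to $k$.

The notation of Sections 3 and 4 is no longer in force. Let $G$ be a graph with no $K_\ell$-free set of $h$ vertices. Implied constants do not depend on $h$ or $G$.

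**Lemma 15.** *Let $2\le j\le\ell$ and $Y>0$, and let $t$ be an integer with $(t-j)Y\ge j-1$. Every $K_{\ell+j}$-free induced subgraph $G'$ of $G$ with $O(h^{1+Y})$ vertices has average degree $O(h^{1+Y-Y/t})$.*

**Proof.** Suppose $G'$ has $N\le Ch^{1+Y}$ vertices and average degree $d\ge Kh^{1+Y-Y/t}$, where $K$ is a large constant. The common neighbourhood of $t$ independent random vertices of $G'$ has expected size at least
$$u=d^t/N^{t-1}\ge K^tC^{1-t}h\ge2h.$$
Keep each vertex of this neighbourhood independently with probability $2h/u$. The expected number kept is at least $2h$.

The common neighbourhood of a $K_j$ in $G'$ is $K_\ell$-free, so it has fewer than $h$ vertices. For large $K$, the expected number of kept copies of $K_j$ is therefore at most
$$N^j\Big(\frac hN\Big)^t\Big(\frac{2h}u\Big)^j=\frac{2^jh^{j+t}N^{t(j-1)}}{d^{jt}}\le\frac{2^jC^{t(j-1)}}{K^{jt}}\,h^{j-(t-j)Y}\le h.$$
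Delete one vertex from each copy. In some outcome at least $h$ vertices remain. They contain no $K_j$, and hence no $K_\ell$, a contradiction. ∎

**Lemma 16.** *Let $Y,w\ge1$ and $1\le j\le\ell$. In every $K_{\ell+j}$-free induced subgraph of $G$ with $O(h^{1+Y/w})$ vertices, the number of copies of $K_j$ is*
$$O\Big(h^{\,j+\frac Yw+\frac{(j-1)Y}{w+1/3}}\Big).$$

**Proof.** We use induction on $j$. The case $j=1$ is immediate. For $j\ge2$, put
$$t=\lceil(2j-1)w\rceil,\qquad w'=w+\frac1{2j-1}.$$
Then $(t-j)Y/w\ge j-1$ and $(1-1/t)/w\le1/w'$.

Lemma 15, with $Y/w$ in place of $Y$, applies to all induced subgraphs of the given subgraph. So its vertices can be ordered so that each has $O(h^{1+Y/w'})$ later neighbours. Each later neighbourhood is $K_{\ell+j-1}$-free. Count copies of $K_j$ by their first vertex and apply the induction hypothesis. It remains to check that
$$\frac1{w'}+\frac{j-2}{w'+1/3}\le\frac{j-1}{w+1/3}.$$
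This is equivalent to $(2j-1)(w+1/3)\le3(j-1)w'$, and hence to
$$(j-2)\Big(w-\frac{4j-5}{3(2j-1)}\Big)\ge0,$$
which holds because $w\ge1$. ∎

**Proof of Theorem 2.** Let $\gamma=\ell-1-\frac34(k-1)>0$ and fix $Y>(\ell-1)/\gamma\ge1$. Suppose $G$ is $K_{\ell+k}$-free, has $n=\lceil h^{1+Y}\rceil$ vertices, and has no $K_\ell$-free set of size $h$.

Each $K_k$ has fewer than $h$ common neighbours. By Lemma 16 with $j=k$ and $w=1$, the graph has $O(h^{\ell+Y+3(k-1)Y/4})$ copies of $K_\ell$.

Keep each vertex with probability $2h/n$. In expectation, $2h$ vertices and $O(h^{\ell-\gamma Y})=o(h)$ copies of $K_\ell$ remain. Deleting one vertex from each copy gives a contradiction for large $h$.

Hence $f_{\ell,\ell+k}(n)\ge n^{\gamma/(\gamma+\ell-1)-o(1)}$. This exponent equals $\alpha_\ell((3k-1)/2)$. ∎

## 6. Consequences and a remaining question

**Proof of Corollary 3.** For $k\le\ell$, Theorem 2 gives the lower exponent
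$$\frac12-\frac{3(k-1)}{2(8\ell-5-3k)}\ge\frac12-\frac{k-1}s.$$
For $k>\ell$ we have $(k-1)/s\ge3/7$, so the lower bound is trivial with $C=2$.

For the upper bound, the case $k=1$ is [6]. Let $k\ge2$, and recall that $f_{\ell,s}$ is nonincreasing in $s$. If $\ell\le4$, then [11] gives exponent at most $\frac12-\frac1{22}$.

If $\ell\ge5$, apply Theorem 1 with $k'=\min\{k,\lfloor(\ell-1)/2\rfloor\}\ge2$. Then $\mu\ge4k'/7$, so $\mu-1\ge(k'-1)/7$. Therefore
$$\frac12-\alpha_\ell(\mu)\ge\frac{k'-1}{56\ell}\ge\frac1{56}\min\Big\{\frac{k-1}s,\frac16\Big\}\ge\frac{k-1}{336\,s}.\qquad∎$$

Erdős asked whether $f_{\ell+1,s}(n)/f_{\ell,s}(n)\to\infty$ whenever $s\ge\ell+2$. For $\ell\ge3$, this is known for $s=\ell+2$ and $s=\ell+3$ (see [9]), and for $s$ sufficiently large in terms of $\ell$ [4].

**Corollary 17.** *For every $\ell\ge140$, the ratio $f_{\ell+1,\ell+4}(n)/f_{\ell,\ell+4}(n)$ grows at least as a positive power of $n$.*

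**Proof.** Appendix A of [4] proves $f_{j,j+3}(n)=\Omega(n^{(23j-39)/(46j-45)})$ for $j\ge3$. With $L=\ell-1$, the numerator of the ratio therefore has exponent at least $\frac12-\frac{33}{2(46L+47)}$.

By Theorem 1 with $k=4$, the denominator has exponent at most $\frac12-\frac{3L-6}{2(4L^2+21L+6)}$. The first exponent is larger exactly when $L^2-138L-80>0$, which holds for $L\ge139$. ∎

The best known upper exponent equals $\alpha_\ell(k)$ for $k=1$, $2$, $\ell-1$ and $\ell$, by [6], [11] and [4]. Theorem 1 attains $\alpha_\ell((1-o(1))k)$ whenever $2\le k=o(\ell)$. It is natural to ask whether $f_{\ell,\ell+k}(n)=n^{\alpha_\ell(k)+o(1)}$ for all $1\le k\le\ell$. Neither inequality is known in general.

## References

1. N. Alon and M. Krivelevich, Constructive bounds for a Ramsey-type problem, *Graphs Combin.* 13 (1997).
2. N. Alon and V. Rödl, Sharp bounds for some multicolor Ramsey numbers, *Combinatorica* 25 (2005).
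3. D. Bradač, Off-diagonal Ramsey numbers, arXiv:2605.28793.
4. D. Bradač, O. Janzer and R. Sarkar, On the asymptotics of the Erdős–Rogers function, arXiv:2609.37987.
5. M. Campos, M. Jenssen, M. Michelen, F. Pfender and J. Sahasrabudhe, A polynomial improvement for the odd cycle-complete Ramsey numbers, arXiv:2511.10641.
6. A. Dudek, T. Retter and V. Rödl, On generalized Ramsey numbers of Erdős and Rogers, *J. Combin. Theory Ser. B* 109 (2014).
7. P. Erdős and C. A. Rogers, The construction of certain graphs, *Canad. J. Math.* 14 (1962).
8. W. T. Gowers and B. Janzer, Generalizations of the Ruzsa–Szemerédi and rainbow Turán problems for cliques, arXiv:2003.02754.
9. W. T. Gowers and O. Janzer, Improved bounds for the Erdős–Rogers function, *Adv. Comb.* 2020:3.
10. Z. Hefty, P. Horn, D. King and F. Pfender, Improving $R(3,k)$ in just two bites, arXiv:2510.19718.
11. O. Janzer and B. Sudakov, Improved bounds for the Erdős–Rogers $(s,s+2)$-problem, arXiv:2307.05441.
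12. D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, *Discrete Math.* 41 (1982).
13. C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics*, 1989.
14. R. Morris, J. Sahasrabudhe and J. Verstraëte, On the Erdős–Rogers function, arXiv:2607.16118.
15. B. Sudakov, A new lower bound for a Ramsey-type problem, *Combinatorica* 25 (2005).
16. B. Sudakov, Large $K_r$-free subgraphs in $K_s$-free graphs and some other Ramsey-type problems, *Random Structures Algorithms* 26 (2005).
17. G. Wolfovitz, $K_4$-free graphs without large induced triangle-free subgraphs, *Combinatorica* 33 (2013).
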